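\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

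\title[Hyperbolicity of adjoint systems on toric varieties]{A short proof of the hyperbolicity of adjoint linear systems on toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $L$ be an ample Cartier divisor on a Gorenstein projective toric variety $X$ of dimension $n$. Moraga and Yeong proved that $|K_X+(3n+1)L|$ is pseudo hyperbolic, and that it is hyperbolic when $X$ is smooth. We give a short proof, based on a single degree count on a curve, which yields hyperbolicity in the singular case too. The argument shows that $|N+2nL|$ is hyperbolic on any projective variety of dimension $n$, as soon as $N$ and $L$ are base point free and $L$ is ample.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a Kobayashi hyperbolic projective manifold, the genus of a curve grows at least linearly with its degree. This was observed by Demailly~\cite{Dem97}, and varieties with the latter property are called \emph{algebraically hyperbolic} (see Definition~\ref{def:hyp}). The basic examples are due to Clemens~\cite{Cle86}: a curve of geometric genus $g$ and degree $e$ on a very general hypersurface of degree $d$ in $\pp^n$ satisfies $2g-2\geq (d-2n+1)e$, so the hypersurface is algebraically hyperbolic once $d\geq 2n$. His method was extended by Ein~\cite{Ein88} and Voisin~\cite{Voi96}, and lower degrees are treated in~\cite{CR19,Yeo25,LZ26}. For hypersurfaces in toric varieties, see~\cite{Ike09,HI21,CR23}.

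Call a linear system \emph{hyperbolic} if its very general member is algebraically hyperbolic. Moraga and Yeong proposed the following statement of Fujita type.

\begin{conjecture}[{\cite[Conjecture 1.1]{MY24}}]\label{conj}
For every smooth projective variety $X$ of dimension $n\geq 2$ and every ample divisor $L$ on $X$, the system $|K_X+(3n+1)L|$ is hyperbolic.
\end{conjecture}

Their main theorem~\cite[Theorem 1.2]{MY24} establishes the conjecture for smooth toric varieties. For Gorenstein toric varieties, it gives \emph{pseudo hyperbolicity}, in which the curves inside a proper closed subset are disregarded. The purpose of this note is to give a short proof of both assertions, in the following stronger form.

\begin{theorem}\label{thm:toric}
If $L$ is an ample Cartier divisor on an $n$-dimensional Gorenstein projective toric variety $X$, then $|K_X+(3n+1)L|$ is hyperbolic.
\end{theorem}

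The toric hypothesis serves only to ensure that $L$ and $K_X+(n+1)L$ are base point free. What we really prove is that the inequality of Clemens holds on any projective variety, and that it survives the addition of a base point free divisor.

\begin{theorem}\label{thm:bound}
Let $X$ be a projective variety of dimension $n\geq 2$, with arbitrary singularities. Let $N$ and $L$ be base point free Cartier divisors on $X$, with $L$ ample, and let $d\geq 1$. If $Y\in |N+dL|$ is very general, then every nonconstant morphism $f\colon C\to Y$ from a smooth projective curve satisfies
\[
2g(C)-2\geq (d-2n+1)\deg f^*L.
\]
In particular, $|N+dL|$ is hyperbolic for $d\geq 2n$.
\end{theorem}

\begin{corollary}\label{cor:free}
Conjecture~\ref{conj} holds whenever $L$ is base point free.
\end{corollary}

The earlier proofs of the theorem of Moraga and Yeong follow the method of Coskun and Riedl~\cite{CR23}, which requires a group action with a dense orbit. In~\cite{MY24}, one builds a torus invariant family of curves on a toric resolution, and bounds their normal sheaves in the hypersurface using the positivity of toric syzygy bundles~\cite{HMP10}. This handles the curves that meet the torus. In the smooth case, the remaining curves are reached through a vanishing theorem and induction on the dimension. Kwon and Seo~\cite{KS25} carried this approach over to spherical varieties with smooth orbit closures. Ito, Moraga, Raychaudhury, and Yeong~\cite{IMRY25} replaced the group action by positivity of $T_X$; for instance, they proved Conjecture~\ref{conj} when $X$ is regular, $T_X$ is nef, and $L$ is very ample. They also point out that Ein's argument gives the hyperbolicity statement of Theorem~\ref{thm:bound} for $X$ smooth and $N=0$. Related bounds for $N=0$ are due to Chiantini, Lopez, and Ran~\cite{CLR01}. We are not aware of an earlier proof of Corollary~\ref{cor:free}, or of Theorem~\ref{thm:toric} for all singular $X$.

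Let us describe the argument. From Clemens and Ein we keep the idea of deforming the curve along with the hypersurface and estimating the degree of a normal sheaf by means of syzygies. We make two changes. First, we take the normal sheaf neither in $Y$ nor in $X$, but in $\pp^n$, through a finite morphism $X\to\pp^n$ defined by $L$. This sheaf is globally generated and has degree $2g-2+(n+1)\deg f^*L$, wherever the curve lies in $X$. Hence no group action, resolution, adjunction formula, or induction is needed. Second, we vary the equation of $Y$ only in the $d+1$ directions
\[
sx^d,\ sx^{d-1}y,\ \dots,\ sy^d,
\]
where $s$ is a section of $N$ and $x,y$ are sections of $L$. Global generation lets us discard the part of the normal sheaf that these directions miss. As a result, the syzygy bundle of $N+dL$ is replaced by that of $\oo_{\pp^1}(d)$, which is a sum of copies of $\oo_{\pp^1}(-1)$.

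Section~\ref{sec:prelim} contains two standard lemmas. The theorems are proved in Section~\ref{sec:hyp}, and Section~\ref{sec:examples} discusses their scope.

\section{Preliminaries}\label{sec:prelim}

In this section, we fix terminology and recall how a curve on a very general hypersurface is put into a family. The ground field is $\mathbb{C}$, varieties and curves are integral, and toric varieties are normal.

\begin{definition}\label{def:hyp}
A projective variety $Y$ is \emph{algebraically hyperbolic} if, for some ample divisor $H$ and some $\varepsilon>0$, the inequality $2g(C)-2\geq\varepsilon\deg f^*H$ holds for all nonconstant morphisms $f\colon C\to Y$ from smooth projective curves. A linear system is \emph{hyperbolic} if its very general member $Y$ has this property. It is \emph{pseudo hyperbolic} if the inequality is only required when $f(C)$ is not contained in a fixed proper closed subset of $Y$.
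\end{definition}

Thus hyperbolic systems are pseudo hyperbolic. In dimension at least two, the general member of an ample and base point free system is a variety by Bertini's theorem.

\begin{definition}\label{def:family}
Let $X$ be a projective variety, $L$ and $E$ Cartier divisors with $L$ ample, and $V=H^0(X,\oo_X(E))$, regarded as an affine space. A \emph{family of type $(g,e)$} in $|E|$ consists of morphisms of varieties
\[
X\xleftarrow{\ F\ }\cc\xrightarrow{\ \pi\ }B\xrightarrow{\ \sigma\ }V
\]
such that $\sigma$ is \'etale, $\pi$ is smooth and projective, and for every $b\in B$:
\begin{enumerate}
\item the fiber $C_b=\pi^{-1}(b)$ is a curve of genus $g$ on which $F^*L$ has degree $e$;
\item the section $\sigma(b)$ vanishes on $F(C_b)$.
\end{enumerate}
\end{definition}

Note that $B$ and $\cc$ are smooth, even if $X$ is not.

\begin{lemma}\label{lem:spread}
Let $Y\in|E|$ be very general. If there is a morphism $f\colon C\to Y$ from a smooth projective curve of genus $g$ with $\deg f^*L=e$, then there is a family of type $(g,e)$ in $|E|$.
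\end{lemma}

\begin{proof}
Consider the pairs $(\Gamma,v)$, where $\Gamma\subset\pp^{g+1}\times X$ is a smooth projective curve of genus $g$ and degrees $2g+1$ and $e$ with respect to $\oo(1)$ and $L$, and $v\in V$ vanishes on the image of $\Gamma$ in $X$. They form a locally closed subset $H_{g,e}$ of $\operatorname{Hilb}(\pp^{g+1}\times X)\times V$. It is of finite type, since the Hilbert polynomial of $\Gamma$ is fixed. As $Y$ is very general, its equation lies outside the images of those $H_{g,e}$ that do not dominate $V$.

Given $f$, embed $C$ in $\pp^{g+1}$ by a line bundle of degree $2g+1$. The graph of $f$ and the equation of $Y$ give a point of $H_{g,e}$, so $H_{g,e}$ dominates $V$. The closure of a closed point of the generic fiber is a variety that is dominant and generically finite over $V$. By generic smoothness, it has a dense open subset $B$ that is \'etale over $V$. Let $\cc$ be the universal curve over $B$.
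\end{proof}

The \emph{degree} of a coherent sheaf on a smooth projective curve is the length of its torsion plus the degree of its locally free quotient by the torsion. It is additive in short exact sequences.

\begin{lemma}\label{lem:degree}
Let $\cG$ be a coherent sheaf and $A$ a line bundle on a smooth projective curve. If $\cG\otimes A$ is globally generated, then $\deg\cG\geq-\rk\cG\cdot\deg A$.
\end{lemma}

\begin{proof}
Dividing by the torsion does not increase the degree, so we may assume that $\cG$ is locally free. Then $\det(\cG\otimes A)$ is globally generated, so its degree $\deg\cG+\rk\cG\cdot\deg A$ is nonnegative.
\end{proof}

\section{Hyperbolicity of base point free systems}\label{sec:hyp}

In this section, we prove the results stated in the introduction. Subsection~\ref{subsec:bound} gives the genus bound, and Subsection~\ref{subsec:adjoint} applies it to adjoint systems.

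\subsection{The genus bound}\label{subsec:bound}

In this subsection, $X$, $N$, $L$, and $d$ are as in Theorem~\ref{thm:bound}. We set $E=N+dL$ and $V=H^0(X,\oo_X(E))$.

\begin{construction}\label{con}
As $L$ is base point free, $n+1$ general sections of $L$ have no common zero. They define a morphism $\phi\colon X\to\pp^n$ with $\phi^*\oo(1)\simeq\oo_X(L)$, which is finite because $L$ is ample.

Suppose given a family of type $(g,e)$ in $|E|$ with $e>0$, and put $h=\phi\circ F\colon\cc\to\pp^n$. Let $U\subset\cc$ be the nonempty Zariski open set on which $dh$ attains its largest rank. Fix a fiber $C$ of $\pi$ that meets $U$, and write $f=F|_C$. Since $h|_C$ is not constant, its differential is an injective map of sheaves. Consider the normal sheaf
\[
\cQ=\coker\big(T_C\to h^*T_{\pp^n}|_C\big).
\]
It is globally generated, because $T_{\pp^n}$ is, and
\begin{equation}\label{eq:Q}
\rk\cQ=n-1,\qquad \deg\cQ=2g-2+(n+1)e.
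\end{equation}
The differential of $\sigma\circ\pi$ identifies $(T_\cc|_C)/T_C$ with $V\otimes\oo_C$. So we have two maps
\[
\kappa\colon V\otimes\oo_C\to\cQ,\qquad \ev\colon V\otimes\oo_C\to f^*\oo_X(E).
\]
The first is induced by $dh$; it is the classical characteristic map of the family. The second is the evaluation of sections.
\end{construction}

The next lemma expresses a simple fact: if a point of the curve stays fixed while the hypersurface moves, then the derivative of the equation vanishes at that point.

\begin{lemma}\label{lem:kernel}
We have $\ker\kappa\subset\ker\ev$.
\end{lemma}

\begin{proof}
Let $w$ be a local section of $\ker\kappa$. Since $\ev(w)$ is a section of a line bundle, it is enough to show that it vanishes at each point $p\in C\cap U$ where $w$ is defined.

Lift $w(p)\in V$ to a tangent vector $\xi\in T_p\cc$. Since $\kappa(w)=0$, we have $dh(\xi)\in dh(T_pC)$. After changing the lift by an element of $T_pC$, we may assume that $dh(\xi)=0$. The map $h$ has constant rank near $p$. By the constant rank theorem, there is a holomorphic map $\gamma$ from a small disc to $\cc$ such that $\gamma(0)=p$, $\gamma'(0)=\xi$, and $h\circ\gamma$ is constant. The fibers of $\phi$ are finite, so $F\circ\gamma$ is constant as well, with value $f(p)$. By Definition~\ref{def:family}(2), the arc $\sigma\circ\pi\circ\gamma$ stays in the linear subspace of $V$ formed by the sections that vanish at $f(p)$. Its derivative at $0$, which is $w(p)$, lies in the same subspace.
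\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
By Lemma~\ref{lem:spread}, it suffices to show that $2g-2\geq(d-2n+1)e$ whenever $|E|$ admits a family of type $(g,e)$ with $e>0$. We use Construction~\ref{con} and write $A=f^*\oo_X(L)$, a line bundle of degree $e$.

Since $N$ and $L$ are base point free, we can choose a section $s$ of $N$ that is not identically zero on $f(C)$, and sections $x,y$ of $L$ with no common zero on $f(C)$. On $\pp^1$, the monomials of degree $d$ define a surjection $\oo^{\oplus(d+1)}\to\oo(d)$. Its kernel has rank $d$, degree $-d$, and no nonzero sections, so it is $\oo(-1)^{\oplus d}$. Pulling back along $(x:y)\colon C\to\pp^1$ gives an exact sequence
\begin{equation}\label{eq:binary}
0\to\cM\to\oo_C^{\oplus(d+1)}\xrightarrow{\ \mu\ }A^{\otimes d}\to0,
\qquad \cM\simeq(A^{-1})^{\oplus d}.
\end{equation}

The elements $sx^d,sx^{d-1}y,\dots,sy^d$ of $V$ define a map $\iota\colon\oo_C^{\oplus(d+1)}\to V\otimes\oo_C$ with $\ev\circ\,\iota=f^*s\cdot\mu$. Put $\alpha=\kappa\circ\iota$. Multiplication by $f^*s$ is injective, so Lemma~\ref{lem:kernel} gives $\ker\alpha\subset\cM$. Now consider the filtration
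\[
0\subset\alpha(\cM)\subset\im\alpha\subset\cQ.
\]
We estimate the degrees of its three graded pieces.
\begin{enumerate}
\item The sheaf $\cQ/\im\alpha$ is globally generated. By Lemma~\ref{lem:degree}, its degree is at least $0$.
\item Since $\ker\alpha\subset\cM$, we have $\im\alpha/\alpha(\cM)\simeq\oo_C^{\oplus(d+1)}/\cM\simeq A^{\otimes d}$. This piece has rank one and degree $de$.
\item By (2) and~\eqref{eq:Q}, the sheaf $\alpha(\cM)$ has rank at most $n-2$. By~\eqref{eq:binary}, its twist $\alpha(\cM)\otimes A$ is globally generated. Lemma~\ref{lem:degree} gives $\deg\alpha(\cM)\geq-(n-2)e$.
\end{enumerate}
Adding up, we obtain
\[
2g-2+(n+1)e=\deg\cQ\geq de-(n-2)e,
\]
that is, $2g-2\geq(d-2n+1)e$.
\end{proof}

\subsection{Adjoint linear systems}\label{subsec:adjoint}

In this subsection, we apply Theorem~\ref{thm:bound} with $N=K_X+(n+1)L$ and $d=2n$. We need the toric case of Fujita's freeness conjecture, which is well known~\cite{Mus02,Fuj03,Pay06} and is also used in~\cite{MY24}. For completeness we include a proof, by a Carath\'eodory argument of the kind used by Ewald and Wessels~\cite{EW91} and by Payne~\cite{Pay06}.

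\begin{lemma}\label{lem:fujita}
In the setting of Theorem~\ref{thm:toric}, the divisors $L$ and $K_X+(n+1)L$ are base point free.
\end{lemma}

\begin{proof}
For a ray $\rho$ of the fan, let $u_\rho$ be its primitive generator and $D_\rho$ the corresponding divisor, so that $K_X=-\sum D_\rho$. Fix a maximal cone $\tau$. We show that neither divisor has a base point in the affine chart $U_\tau$.

By the description of ample divisors in~\cite[\S6.1]{CLS11}, we may assume, up to linear equivalence, that $L=\sum a_\rho D_\rho$ with $a_\rho=0$ for $\rho\subset\tau$ and $a_\rho\geq1$ otherwise. This effective divisor avoids $U_\tau$, which settles the case of $L$. Moreover,
\[
P=\{w:\langle w,u_\rho\rangle\geq-a_\rho\text{ for all }\rho\}
\]
is a lattice polytope. It coincides with $\tau^\vee$ near the origin, so its nonzero vertices generate the cone $\tau^\vee$.

Since $K_X$ is Cartier, there is a lattice point $m\in\tau^\vee$ with $\langle m,u_\rho\rangle=1$ for all $\rho\subset\tau$. By Carath\'eodory's theorem, $m=t_1w_1+\dots+t_nw_n$ for some nonzero vertices $w_i$ of $P$ and some $t_i\geq0$. For each $i$ there is a ray $\rho\subset\tau$ with $\langle w_i,u_\rho\rangle\geq1$, and pairing $m$ with this $u_\rho$ gives $t_i\leq1$. Therefore
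\[
\langle m,u_\rho\rangle\geq-na_\rho\geq1-(n+1)a_\rho\qquad\text{for all }\rho\not\subset\tau.
\]
It follows that $K_X+(n+1)L+\operatorname{div}(\chi^m)$ is effective and avoids $U_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
If $n=1$, the members of the system contain no curves. If $n\geq2$, Lemma~\ref{lem:fujita} allows us to apply Theorem~\ref{thm:bound} with $N=K_X+(n+1)L$ and $d=2n$. We get $2g(C)-2\geq\deg f^*L$ for every nonconstant morphism $f$ from a smooth projective curve $C$ to a very general member of $|K_X+(3n+1)L|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
By Kodaira vanishing, $N=K_X+(n+1)L$ satisfies $H^i(X,\oo_X(N-iL))=0$ for all $i>0$. As $L$ is ample and base point free, Mumford's regularity theorem~\cite[Theorem 1.8.5]{Laz04} says that such a divisor $N$ is base point free. Now apply Theorem~\ref{thm:bound} with $d=2n$.
\end{proof}

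\begin{remark}\label{rem:3n}
Let $(X,L)$ be as in Theorem~\ref{thm:toric}, with $n\geq2$. By a theorem of Fujino~\cite{Fuj03} (see also~\cite{Pay06}), the divisor $K_X+nL$ is base point free unless $(X,L)\simeq(\pp^n,\oo(1))$. Apart from this pair, Theorem~\ref{thm:bound} therefore shows that $|K_X+3nL|$ is hyperbolic. For $n=3$, this recovers the second theorem of Moraga and Yeong~\cite[Theorem 1.3]{MY24}, on the system $|K_X+9L|$. The excluded pair then corresponds to quintic surfaces, for which one quotes~\cite{CR19}, as they do.
\end{remark}

\section{Examples and a question}\label{sec:examples}

We close by illustrating the reach and the limits of Theorem~\ref{thm:bound}.

\begin{example}
On a projective spherical variety, and in particular on a projective toric variety, every nef Cartier divisor is base point free (see~\cite[Theorem 2.2]{KS25}). Hence $|N+2nL|$ is hyperbolic for all Cartier divisors $N$ and $L$ with $N$ nef and $L$ ample, whatever the singularities. By Corollary~\ref{cor:free}, Conjecture~\ref{conj} holds for all smooth projective spherical varieties. This removes the hypothesis on orbit closures from~\cite[Theorem 1.2]{KS25}.
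\end{example}

\begin{example}
Take $X=\pp^n$, $N=0$, and $L$ a hyperplane. The inequality of Theorem~\ref{thm:bound} is an equality for smooth plane curves of any degree, and for lines on hypersurfaces of degree $2n-3$.
\end{example}

\begin{example}
It is not enough to assume that $N$ is effective. Let $X$ be the blow-up of $\pp^2$ at a point, with exceptional curve $R$, and let $N=kR$ with $k>d\,(L\cdot R)$. Then $(N+dL)\cdot R<0$, so every member of $|N+dL|$ contains the rational curve $R$.
\end{example}

The base point freeness of $L$ enters the proof of Theorem~\ref{thm:bound} twice, through the morphism $\phi$ and through the pencil $(x:y)$. Our argument does not settle Conjecture~\ref{conj} without this hypothesis, even in the following weak form.

\begin{question}
Is there an integer $m$, depending only on $n$, such that $|K_X+mL|$ is hyperbolic for every ample divisor $L$ on every smooth projective variety $X$ of dimension $n$?
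\end{question}

\end{document}
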